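\documentclass{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\prf}{\noindent\underline{Proof:}\ }
\newcommand{\finprf}{\null\hfill\rule{5pt}{5pt}\medskip}
\newcommand{\bma}{\begin{pmatrix}}
\newcommand{\ema}{\end{pmatrix}}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fz}{\mathfrak z}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
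\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\diag}{diag}

\title{Integrable boundary equations for the lattice Boussinesq equation\\ and the lattice Gel'fand--Dikii hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the nondegenerate rational boundary equations that are boundary consistent with the three-component lattice Boussinesq equation. There are exactly four families. This follows from results for the lattice Gel'fand--Dikii system of any rank $N\ge3$. We prove that boundary consistency alone forces the existence of a boundary matrix, that the involution of the lattice parameters is additive, and that the boundary matrix has one of a few explicit normal forms. No ansatz or degree bound is used. In every rank, the integrable boundary equations under which the boundary field can reach generic values are in one-to-one correspondence with quadrics in general position in $\PP^{N-1}$, up to a shift of the parameters.
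\end{abstract}

\section{Introduction}

Multidimensional consistency \cite{BS,NW} is the standard integrability criterion for equations on quad-graphs. The scalar equations of the Adler--Bobenko--Suris (ABS) list \cite{ABS} have $2\times2$ Lax matrices. The basic examples of higher rank form the lattice Gel'fand--Dikii (GD) hierarchy \cite{NPCQ}. Its members of rank $2$ and $3$ are H1 and the lattice Boussinesq (BSQ) equation \cite{TN,Hie}.

On a quad-graph with boundary one also needs equations on triangles. Caudrelier, Cramp\'e and Zhang \cite{CCZ} defined their integrability by consistency around half of a rhombic dodecahedron. Caudrelier, van der Kamp and Zhang \cite{CKZ} obtained a boundary matrix from the {\em dual} boundary equation, and used Sklyanin's double-row monodromy \cite{Skl} to construct maps with invariants. Sun and Zhang \cite{SZ} then classified integrable boundary equations for the ABS list by factorising the quad equations. All these results are in rank $2$. Reflection maps are known for some Yang--Baxter maps of higher rank \cite{CZ,KO}, but we know of no earlier integrable boundary equation for the BSQ equation. Finding and classifying such equations is one of the problems raised at the end of \cite{CKZ}.

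Two difficulties appear in rank $N\ge3$. Edges are oriented, so there are two kinds of triangles, $x\to y\to z$ and $x\to y\leftarrow z$. Moreover, the dual boundary equation is a rational self-map of $\PP^{N-1}$. Even if it is birational it could have any degree, so there is no evident boundary matrix.

In this paper we prove the following, for every $N\ge3$.
\begin{itemize}
\item Boundary consistency forces the dual equation to be linear, and is equivalent to a boundary zero curvature condition (Theorem \ref{th:zc}).
\item The involution is $\sigma(\alpha)=2\mu-\alpha$, and the boundary matrix belongs to a short list (Theorem \ref{th:K}).
\item The integrable boundary equations that are {\em transitive}, meaning that the boundary field can reach generic values, are exactly
\begin{equation}\label{quadric}
z_{ij}-x_{ij}=2(\mu-\alpha)\,\frac{\psi_i\,(S\psi)_j}{\psi^TS\psi}\,,\qquad 1\le i<j\le N\,.
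\end{equation}
Here $\psi=(1,-y_{1N},\dots,-y_{N-1,N})^T$, and $S$ is a constant symmetric matrix subject to an explicit open condition (Theorem \ref{th:trans}).
\end{itemize}
For the BSQ equation we obtain the complete list, transitive or not (Theorem \ref{th:bsq}). Besides \eqref{quadric} there are three families. One of them is parametrised by M\"obius transformations whose cube is the identity.

The two kinds of triangles are lattice counterparts of soliton preserving and soliton non-preserving boundaries, familiar from affine Toda theory and spin chains \cite{BCDR,AACDFR}. The matrices $\rho+\la\ve$ and $S$ in our list are known numerical solutions of the corresponding reflection equations \cite{AACDFR}. Here no reflection equation is given in advance, and the boundary matrix may depend on the boundary field. This dependence produces the other entries of the list.

The paper is organized as follows. Section \ref{sec2} sets up the GD system and its boundary equations and constructs the boundary matrix. Section \ref{sec3} classifies boundary matrices, by showing that a certain vector bundle with involution on the spectral line is rigid. Section \ref{sec4} gives the boundary equations themselves. Section \ref{sec5} contains concluding remarks and states what is left open.

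\section{Boundary equations and boundary zero curvature conditions in rank $N$}\label{sec2}

We work over $\CC$, and ``generic'' refers to the Zariski topology. The sign $\propto$ means equality up to a nonzero scalar factor. Let $X$ and $\fn$ be the spaces of strictly upper and strictly lower triangular $N\times N$ matrices, and let $d=\dim X$. We write $M_+$ for the strictly upper triangular part of $M$, and $e_i$, $E_{ij}$ for the standard bases.

\subsection{The lattice Gel'fand--Dikii system}

Fields take values in $X$. An oriented edge $x\to y$ carries the equations
\begin{equation}\label{edge}
y_{i,j-1}=x_{i+1,j}+y_{iN}\,x_{1j}\,,\qquad 3\le i+2\le j\le N\,.
\end{equation}
Put $\psi(y)=(1,-y_{1N},\dots,-y_{N-1,N})^T$ and $\varphi(x)=(x_{12},\dots,x_{1N},1)$. Edges are freely parametrised by $(x,\psi(y))$, and also by $(y,\varphi(x))$. An edge with lattice parameter $\alpha$ has the Lax matrix
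\begin{equation}
L(y,x;\alpha,\la)=\bma y_{1N}&1&&\\ \vdots&&\ddots&\\ y_{N-1,N}&&&1\\ \la-\alpha-\sum_{j<N}x_{1,j+1}y_{jN}&-x_{12}&\cdots&-x_{1N}\ema ,
\end{equation}
which satisfies
\begin{equation}\label{Lprop}
\det L=(-1)^{N-1}(\la-\alpha)\,,\qquad L\,\psi(y)=(\la-\alpha)e_N\,,\qquad \varphi(x)\,L=(\la-\alpha)e_1^T\,.
\end{equation}
On a quadrilateral $x\to y\to z$, $x\to c\to z$ with parameters $\alpha\ne\beta$, the quad equation is
\begin{equation}\label{quad}
L(z,y;\beta,\la)\,L(y,x;\alpha,\la)=L(z,c;\alpha,\la)\,L(c,x;\beta,\la)\,.
\end{equation}
This is the GD system of \cite{NPCQ}, with the background removed and the auxiliary potentials kept. For $N=2$ it is H1. For $N=3$, write $(x_0,x_1,x_2)=(x_{13},x_{12},x_{23})$. Then it is the BSQ system
\begin{equation}\label{bsq}
y_1=x_2+x_0y_0\ \text{ on every edge }x\to y\,,\qquad (z_2-x_1+x_0z_0)(y_0-c_0)=\alpha-\beta\,.
\end{equation}
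The substitution $x_{ij}\mapsto-x_{N+1-j,N+1-i}$ is a symmetry of the system. It reverses all arrows and reflects $L$ in the antidiagonal.

To describe $L$ at $\la=\infty$, give $\la^mE_{ij}$ the weight $Nm+j-i$. Let $F_k$ consist of the matrices over $\CC((\la^{-1}))$ whose terms have weight at most $-k$. Thus $F_0$ and $F_1$ consist of the series with lower, respectively strictly lower, triangular value at $\infty$, and $F_N=\la^{-1}F_0$. Put $\Lambda=\sum_{i<N}E_{i,i+1}+\la E_{N1}$ and $g_x=1+x/\la$. Equation \eqref{edge} says that $Lg_x-g_y\Lambda\in F_{N-1}$. The {\em transfer matrix} $G$ of a path from $x$ to $z$ is the ordered product of the matrices $L^{\pm1}$ along it. It follows that
\begin{equation}\label{level}
G\,g_x\in g_z\,\Lambda^m\,(1+F_N)\,,
\end{equation}
where $m$ is the number of forward edges minus the number of backward edges.

\begin{lemma}\label{lem:unique}
Let $G,G'$ be the transfer matrices of two paths from $x$, ending at $z$ and $z'$. If $G'G^{-1}$ is regular and invertible at every finite $\la$, then $G'=G$ and $z'=z$.
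\end{lemma}
\prf The matrix $C=G'G^{-1}$ is polynomial with constant determinant, so $Cg_z\in g_{z'}(1+F_N)$. The polynomials in $F_1$ are the elements of $\fn$, hence $C=1+a$ with $a\in\fn$. Now $a+(z-z'+az)/\la\in F_N$ gives $a=0$ and $z=z'$. \finprf

We use this together with an elementary fact. If two regular matrices have determinants with a simple zero at some point, and have the same kernel there, then their quotient $G'G^{-1}$ is regular and invertible at that point. For example, given the edges $x\to y$ and $x\to c$, the unique solution $z$ of \eqref{quad} is given generically by
\begin{equation}\label{solve}
\psi(z)\propto L(y,x;\alpha,\beta)\,\psi(c)\,.
\end{equation}
By \eqref{solve} and the symmetry above, any two generic adjacent edges extend to a unique quadrilateral.

\subsection{Boundary equations and their duals}

Let $\sigma\neq\mathrm{id}$ be a M\"obius involution and let $\beta=\sigma(\alpha)$. Consider a triangle with boundary vertices $x,z$ and bulk vertex $y$. Up to reversing all arrows, it is of one of two types:
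\[
\text{type }+:\quad x\xrightarrow{\ \alpha\ }y\xrightarrow{\ \beta\ }z\,,\qquad\qquad
\text{type }-:\quad x\xrightarrow{\ \alpha\ }y\xleftarrow{\ \beta\ }z\,.
\]
On $\ZZ^2$ these occur along a diagonal and an antidiagonal boundary respectively. Let $G$ be the transfer matrix of the path $x,y,z$, and put $G^+=G$ and $G^-=G^{-T}$. From now on the sign $\pm$ in $G^\pm$ is the type. The determinant of $G$ has a simple zero at $\alpha$, where the kernel is spanned by $\psi=\psi(y)$. The determinant of $G^\pm$ has a simple zero at $\beta$, where the kernel is spanned by some vector $\chi$.

Generic triangles are parametrised by $x$ and the two lines $[\psi],[\chi]$. In type $+$,
\begin{equation}\label{plus}
\psi(z)\propto L(y,x;\alpha,\beta)\,\chi\,.
\end{equation}
In type $-$, the two Lax matrices differ only in the last row. Hence \eqref{Lprop} and \eqref{level} give
\begin{equation}\label{minus}
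G=1+\frac{R}{\la-\beta}\,,\qquad G^{-1}=1-\frac{R}{\la-\alpha}\,,\qquad R=(\beta-\alpha)\frac{\psi\chi^T}{\chi^T\psi}\,,\qquad z=x+R_+\,,
\end{equation}
so that $G$ is a Zakharov--Shabat dressing factor \cite{ZS}. If $c$ is the fourth vertex of the quadrilateral containing $x,y,z$, then $\chi\propto\psi(c)$ in type $+$ and $\chi\propto\varphi(c)^T$ in type $-$. A rule for computing $z$ from $(x,y,\alpha)$ is therefore the same as a family of maps
\[
\kappa(x;\alpha):\ \PP^{N-1}\dashrightarrow\PP^{N-1}\,,\qquad[\psi]\mapsto[\chi]\,.
\]
This is the dual boundary equation of \cite{CKZ}, solved for $c$.

\begin{definition}\label{def:be}
A {\bf boundary equation} of type $\pm$ is a rational map $(x,y,\alpha)\mapsto z$ which completes an edge $x\to y$ to a triangle of that type and is nondegenerate in the following sense:
\begin{itemize}
\item[(i)] for generic $\alpha$, the map $(x,y)\mapsto(y,z)$ from edges to edges is dominant;
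\item[(ii)] for generic $x$ and $\alpha$, the dual map $\kappa(x;\alpha)$ is dominant.
\end{itemize}
\end{definition}
These are weak forms of the nondegeneracy imposed in \cite{CKZ} on a boundary equation and on its dual.

\begin{definition}[\cite{CCZ}]
A boundary equation is {\bf integrable} if, for generic $x,y,u,\alpha,\gamma$, the three ways of computing $t$ in Figure \ref{fig} agree.
\end{definition}

\begin{figure}[ht]
\centering
\newcommand{\frameRD}{%
\node (x) at (2,-2) {$x$};\node (z) at (-2,-2) {$z$};\node (t) at (-2,2) {$t$};\node (r) at (2,2) {$r$};
\node (y) at (0,-1.15) {$y$};\node (w) at (-1.15,0) {$w$};\node (s) at (0,1.15) {$s$};\node (u) at (1.15,0) {$u$};\node (v) at (0,0) {$v$};
\draw[line width=1.3pt] (x)--(z)--(t)--(r)--(x);
\node at (0.9,-1.3) {\scriptsize$\alpha$};\node at (1.3,-0.9) {\scriptsize$\gamma$};}
\begin{tikzpicture}[scale=0.9]
\frameRD
\foreach \p/\q in {x/y,y/z,x/u,u/r,y/v,u/v,z/w,v/w,r/s,v/s,w/t,s/t} \draw[->] (\p)--(\q);
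\end{tikzpicture}\hspace{2cm}
\begin{tikzpicture}[scale=0.9]
\frameRD
\foreach \p/\q in {x/y,z/y,x/u,r/u,z/w,t/w,r/s,t/s,y/v,u/v,w/v,s/v} \draw[->] (\p)--(\q);
\end{tikzpicture}
\caption{Boundary consistency in type $+$ (left) and type $-$ (right). The quad equation holds on the four quadrilaterals, and the boundary equation on $(x,y,z)$, $(x,u,r)$, $(z,w,t)$ and $(r,s,t)$.}\label{fig}
\end{figure}

\subsection{Existence of the boundary matrix}

\begin{theorem}\label{th:zc}
A boundary equation is integrable if and only if $\kappa(x;\la)$ is given by an invertible matrix $K(x;\la)$, rational in $x$ and $\la$, which satisfies on generic triangles the boundary zero curvature condition
\begin{equation}\label{zc}
K(z;\la)\,G(\la)\propto G^\pm(\sigma(\la))\,K(x;\la)\,.
\end{equation}
\end{theorem}
\prf We first show that integrability is equivalent to
\begin{equation}\label{zck}
\kappa(z;\gamma)\circ G(\gamma)=G^\pm(\sigma(\gamma))\circ\kappa(x;\gamma)\,.
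\end{equation}
Compute $z,r,v,w,s$. By \eqref{solve}, $\psi(w)\propto G(\gamma)\psi(u)$. Let $t$ and $t'$ be given by the triangles $(z,w,t)$ and $(r,s,t')$. Let $\Gamma$ and $\Gamma'$ be the transfer matrices of the paths $x,y,z,w,t$ and $x,u,r,s,t'$. They have the same kernels at $\alpha$ and at $\gamma$. Equation \eqref{zck}, applied to $\psi(u)$, says that $\Gamma^\pm$ and $\Gamma'^\pm$ have the same kernel at $\sigma(\gamma)$. With the roles of $y$ and $u$ exchanged, it says the same at $\sigma(\alpha)$. Consistency gives $\Gamma=\Gamma'$, hence \eqref{zck}. Conversely, \eqref{zck} and Lemma \ref{lem:unique} give $t=t'$ and $\Gamma=\Gamma'$. Then \eqref{quad} on the fourth quadrilateral follows from \eqref{quad} on the other three.

It remains to show that \eqref{zck} forces $\kappa$ to be linear. Write $\kappa(x;\la)$ as $N$ coprime forms of degree $m$ in a vector $\zeta$, and let $\Delta(x,\la;\zeta)$ be their Jacobian determinant. By (ii) it is a nonzero form of degree $N(m-1)$. By \eqref{zck},
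\[
\Delta(z,\la;G(\la)\zeta)\propto\Delta(x,\la;\zeta)\,.
\]
Let $\la\to\beta$ in this identity between points of the projective space of forms. This is legitimate because $(x,\beta)$ and $(z,\beta)$ are both generic.

In type $+$, the adjugate of $G(\beta)$ is proportional to $\chi\varphi(y)$, and $\Delta(x,\beta;\chi)\ne0$ by (ii). Hence $\Delta(z,\beta;\zeta)\propto(\varphi(y)\zeta)^{N(m-1)}$. By (i), $\varphi(y)$ varies freely when $z$ and $\beta$ are fixed, so $m=1$.

In type $-$, the residue of $G$ at $\beta$ is proportional to $\psi\chi^T$, and $\Delta(z,\beta;\psi)\ne0$ by (i). Hence $\Delta(x,\beta;\zeta)\propto(\chi^T\zeta)^{N(m-1)}$. By (ii), $\chi$ varies freely when $x$ and $\beta$ are fixed, so again $m=1$. \finprf

\section{Classification of boundary matrices}\label{sec3}

Below, $A$ and $S$ denote skew-symmetric and symmetric matrices independent of $\la$.

\begin{theorem}\label{th:K}
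Let $N\ge3$. Every integrable boundary equation has $\sigma(\alpha)=2\mu-\alpha$ for some $\mu$. Shift all parameters so that $\mu=0$. Then for generic $x$, up to a scalar function of $\la$, the matrix $K=K(x;\la)$ is as follows.

In type $-$, one of three cases holds.
\begin{itemize}
\item[(a)] $K=S$.
\item[(b)] $K$ or $K^{-1}$ equals $A+\la S$, where $A,S\ne0$ and $\rk A+\rk S=N$. The matrix $S$ vanishes outside a corner of size $\rk S$, the upper left one for $K$ and the lower right one for $K^{-1}$.
\item[(c)] $N$ is even and $K=A+\la S$, where $A$ is invertible and $\rk S=1$.
\end{itemize}

In type $+$,
\begin{equation}\label{Kplus}
K=(\rho+\la\ve)(1+\la\nu)\,,\qquad\rho\in\CC\,,\quad\ve^2=1\,,\quad\nu^2=0\,,\quad\ve\nu=\nu\ve=\nu\,.
\end{equation}
If $N$ is odd, then $\nu=0$ and $\ve$ is lower triangular with diagonal $(1,-1,\dots,-1,1)$.

Except in case (a), there is always a nonzero $a\in\fn$ with $a^TK+Ka=0$ in type $-$, or $aK=Ka$ in type $+$.
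\end{theorem}

The proof occupies the rest of this section.

\subsection{Linearisation and the involution $\sigma$}

Fix a generic $z\in X$ and put $K=K(z;\la)$. For a rational matrix $\xi$ define
\begin{equation}
(\theta\xi)(\la)=K^{-1}\,\xi(\sigma(\la))\,K\quad\text{in type }+\,,\qquad(\theta\xi)(\la)=-K^{-1}\,\xi(\sigma(\la))^T\,K\quad\text{in type }-\,.
\end{equation}
Let $\cH_k$ be the vector bundle on $\PP^1$ whose local sections are the traceless matrices that are regular at finite points and lie in $F_k$ at $\infty$. Put $\cE_k=\cH_k\cap\theta\cH_k$. The bundle $\cH_N$ is a sum of copies of $\mathcal O(-1)$ and of $d$ copies of $\mathcal O(-2)$. So $H^0(\cH_N)=0$ and $\dim H^1(\cH_N)=d$.

The next lemma expresses the fact that $K$ is a function of the boundary field alone.

\begin{lemma}\label{lem:inj}
We have $\theta^2=1$, and the map $H^1(\cE_N)^\theta\to H^1(\cH_N)$ on $\theta$-invariant classes is injective.
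\end{lemma}
\prf Take a generic triangle $(x,y,z)$ ending at $z$. Vary $\psi(y)$, keeping $x$ and $\alpha$ fixed. The traceless matrix $\xi=\delta G\,G^{-1}$ has at most simple poles at $\alpha$ and $\beta$, and \eqref{level} gives $\xi\in\delta z/\la+F_N$. Differentiating \eqref{zc}, we obtain
\begin{equation}\label{lin}
\xi=\frac{B}{\la-\beta}+\frac{B'}{\la-\sigma(\beta)}\,,\qquad\theta\xi-\xi=D\big((B+B')_+\big)\,.
\end{equation}
Here $D(v)$ is the traceless part of $K^{-1}\partial_vK$, and $\partial_v$ is the derivative with respect to the field in the direction $v\in X$.

In type $+$, $B$ is a fixed multiple of $G(\beta)\,\delta\chi\,\varphi(y)$. So it is an arbitrary nilpotent matrix with rows proportional to $\varphi(y)$. In type $-$, \eqref{minus} shows that $B$ is an arbitrary nilpotent matrix with columns proportional to $\psi(y)$. By (i), for all but finitely many $\beta$, the vector $\varphi(y)$, respectively $\psi(y)$, runs over a dense set. These matrices $B$ therefore span $\mathfrak{sl}_N$. By linearity, \eqref{lin} has a traceless solution $\xi$ for every $B\in\mathfrak{sl}_N$.

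Let $\Sigma$ be a finite $\sigma$-stable set containing $\infty$, the fixed points of $\sigma$, the excluded values of $\beta$, and the poles of $K^{\pm1}$ and of $D$. Let $\Xi$ be the span of the traceless solutions of \eqref{lin} with $\beta\notin\Sigma$. For $\xi\in\Xi$, the matrix $\theta\xi-\xi$ is regular off $\Sigma$, and hence so is $\theta^2\xi-\xi$. Since $\theta^2$ is linear over $\CC(\la)$, taking residues at $\beta$ gives $\theta^2=1$.

The principal parts of $\xi\in\Xi$ define a class in $H^1(\cE_N)^\theta$. Every invariant class arises in this way. Indeed, by Serre duality $H^1(\cE_N)$ is spanned by the classes $c$ of simple poles off $\Sigma$, and \eqref{lin} realises each $c+\theta c$. Suppose that the class of $\xi$ vanishes in $H^1(\cH_N)$. The only rational matrix that has these principal parts and vanishes at $\infty$ is $\xi$ itself, so $\xi\in F_N$. Thus the sum of the residues of $\xi$ is lower triangular, and \eqref{lin} gives $\theta\xi=\xi$. Hence $\xi$ is a section of $\cE_N$ near $\Sigma$, and its class in $H^1(\cE_N)$ is zero. \finprf

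We shall use the holomorphic Lefschetz formula \cite{AB} in the following form. Let $\mathcal V$ be a vector bundle on $\PP^1$ with Euler characteristic $\eu\mathcal V$, and let $\theta$ be an involution of $\mathcal V$ covering $\sigma$. Let $\tau_p$ be the trace of $\theta$ on the fibre at a fixed point $p$ of $\sigma$. Then
\begin{equation}\label{lef}
\dim H^0(\mathcal V)^\theta-\dim H^1(\mathcal V)^\theta=\tfrac12\eu\mathcal V+\tfrac14\sum_{\sigma(p)=p}\tau_p\,.
\end{equation}

\begin{lemma}
The involution $\sigma$ fixes $\infty$.
\end{lemma}
\prf Suppose not. In type $+$, compare the degrees at $\infty$ of the determinants in \eqref{zc}. Those of $K(x;\la)$ and $K(z;\la)$ agree, because $x$ and $z$ are both generic. Those of $G(\la)$ and $G(\sigma(\la))$ are $2$ and $0$. The scalar factor contributes a multiple of $N$. So $N$ divides $2$, which is false.

In type $-$, put $n=N^2-1$. Measure the local degrees of a bundle relative to the trivial bundle $\mathfrak{sl}_N$. They are preserved by $\theta$. The local degree of $\cH_N$ at $\infty$ is $-n-d$. So the local degree of $\cE_N$ is at most $-n-d$ at each of $\infty$ and $\sigma(\infty)$, and at most $0$ elsewhere. Hence $\eu\cE_N\le-n-2d$. By Lemma \ref{lem:inj} and \eqref{lef},
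\[
d\ \ge\ \dim H^1(\cE_N)^\theta\ \ge\ d+\tfrac14\sum_{\sigma(p)=p}(n-\tau_p)\ \ge\ d\,.
\]
So equality holds throughout. At a fixed point $p$, the involution $\theta$ must then preserve the regular matrices and act as the identity on the fibre $\mathfrak{sl}_N$. But it acts there as $\xi\mapsto-\xi^T$ followed by a conjugation, and this is an outer automorphism for $N\ge3$. \finprf

The Lax matrix depends only on $\la-\alpha$. So from now on we take $\sigma(\la)=-\la$.

\subsection{Rigidity and reduction to blocks}

We now allow matrices of nonzero trace. Let $\cH$ be the trivial bundle $\mathfrak{gl}_N$, and put $\cE=\cH\cap\theta\cH$. Let $\fz$ be the Lie algebra of constant matrices fixed by $\theta$, and put
\[
\fs=\{\xi(\infty):\ \xi\in\mathfrak{gl}_N(\CC[[\la^{-1}]])\,,\ \theta\xi=\xi\}\ \supset\ \fz\,.
\]
This is the Lie algebra of a connected algebraic group $\cS$, described in the next two subsections. Put $\cU=\exp(\fs\cap\fn)$. The group $\cS$ acts on $K$ by congruence in type $-$ and by conjugation in type $+$. The stabiliser of $K$ has Lie algebra $\fz$.

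\begin{proposition}\label{prop:rigid}
We have
\begin{equation}\label{rigid}
H^1(\cE)^\theta=0\,,\qquad\fs=\fz+(\fs\cap\fn)\,.
\end{equation}
Every connected reductive subgroup of $\cS$ has a $\cU$-conjugate that fixes $K$.
\end{proposition}
\prf Consider the exact sequence $0\to\cE_N\to\cH_N\oplus\theta\cH_N\to\cH_N+\theta\cH_N\to0$, whose second map is the difference. It is equivariant for $\theta$, for $(\xi,\xi')\mapsto(\theta\xi',\theta\xi)$, and for $-\theta$ on the three terms. By Lemma \ref{lem:inj} and $H^0(\cH_N)=0$, the bundle $\cH_N+\theta\cH_N$ has no anti-invariant section. The pairing $\tr(\xi\xi')\,d\la$ makes $\cH_N$ the Serre dual of $\cH_1$, and hence $\cH_N+\theta\cH_N$ the Serre dual of $\cE_1$. Since $d\la$ is anti-invariant, $H^1(\cE_1)^\theta=0$.

This remains true when the scalar summand $\mathcal O(-1)$ is added to $\cE_1$. The quotient $\cE/\cE_1$ is then supported at $\infty$, and its invariant part is $\fs/(\fs\cap\fn)$. As $H^0(\cE)^\theta=\fz$, the long exact sequence gives \eqref{rigid}.

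By \eqref{rigid}, the orbit $\cU\cdot K$ is open in $\cS\cdot K$. Orbits of a unipotent group in a linear representation are closed \cite{Ros}, so $\cS\cdot K=\cU\cdot K$. This orbit is contractible. The inclusion of the stabiliser in $\cS$ is therefore a homotopy equivalence, and a maximal compact subgroup of the stabiliser is maximal compact in $\cS$. Maximal compact subgroups are conjugate, and a reductive group has a Zariski dense compact subgroup. So each connected reductive subgroup fixes a point of $\cS\cdot K=\cU\cdot K$. \finprf

The relation $\theta^2=1$ means that $K(-\la)^T=c(\la)K(\la)$ in type $-$, with $c(\la)c(-\la)=1$. In type $+$ it means that $K(-\la)K(\la)$ is an even scalar function. After multiplying $K$ by a rational function we may assume
\begin{equation}\label{norm}
K(-\la)^T=K(\la)\quad\text{in type }-\,,\qquad K(-\la)K(\la)=1\quad\text{in type }+\,.
\end{equation}
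In both cases $\cE=\cH\cap K^{-1}\cH K$.

Let $v_p^i(K)$ be the orders at $p\in\PP^1$ of the elementary divisors of $K$. We call the numbers $-v_\infty^i(K)$ the {\em degrees} of $K$. Suppose that $K$ is block diagonal in some constant basis, and let $K_1,K_2$ be blocks of sizes $n_1,n_2$, possibly the same block. The Smith normal form shows that the $(1,2)$ block of $\cE$ has Euler characteristic $n_1n_2-\ell(K_1,K_2)$, where
\begin{equation}\label{ell}
\ell(K_1,K_2)=\sum_{p\in\PP^1}\sum_{i,j}\max\big(0,\,v_p^j(K_2)-v_p^i(K_1)\big)\,.
\end{equation}

\subsection{Boundary matrices of type $-$}

The Hermitian form $K$ has a Jordan splitting at $\infty$, cf.\ \cite{Jac}. That is, there is $h\in GL_N(\CC[[\la^{-1}]])$ with
\begin{equation}\label{jordan}
h(-\la)^TK(\la)h(\la)=\bigoplus_m\la^mQ_m\,,\qquad Q_m^T=(-1)^mQ_m\,,
\end{equation}
where the $Q_m$ are constant and invertible. To see this, split off the nondegenerate part of the leading coefficient orthogonally, remove its lower order terms by a square root, and repeat. There is a similar splitting at $0$.

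For $p=0,\infty$ let $o_p$ be the total size of the symmetric $Q_m$ at $p$. In the gauge \eqref{jordan}, $\theta$ exchanges the off-diagonal blocks, and it acts on the diagonal ones by $\xi\mapsto-Q_m^{-1}\xi^TQ_m$. So $\tau_p=n-2o_p$ for a form of size $n$. If $K$ is block diagonal, then $\theta$ also exchanges the $(1,2)$ and $(2,1)$ blocks of $\cE$. Thus \eqref{rigid} and \eqref{lef} give, for distinct blocks $K_1$ and $K_2$,
\begin{equation}\label{ineq}
\ell(K_1,K_1)+o_0(K_1)+o_\infty(K_1)\le n_1^2+n_1\,,\qquad\ell(K_1,K_2)\le n_1n_2\,.
\end{equation}

\begin{lemma}\label{lem:small}
A block whose degrees are pairwise distinct has size at most $2$. If it has size $2$, it equals $f(\la)(J+\la S)$, where $J=E_{12}-E_{21}$ and $\rk S=1$.
\end{lemma}
\prf Let $n$ be the size. All the $Q_m$ have size $1$, so the degrees are even and $o_\infty=n$. The first inequality in \eqref{ineq} becomes $\ell+o_0\le n^2$. The point $\infty$ contributes at least $2\sum_{i<j}(j-i)=n(n^2-1)/3$ to $\ell$. This excludes $n\ge4$. For $n=3$ the contribution is at least $8$. Moreover, either $o_0=3$, or $o_0=1$ and the point $0$ contributes at least $2$ to $\ell$. So $n=3$ is excluded too.

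For $n=2$, rescale the block to a polynomial matrix of degree $k$ with coprime entries. Then $\ell=2k$, so $2k+o_0\le4$. The coefficients are alternately symmetric and skew. The leading one has rank one, so it is symmetric and $k\ge1$. If $k=2$, the constant term is symmetric and nonzero, so $o_0\ge1$, a contradiction. Hence $k=1$. \finprf

Define a filtration of $\CC^N$ by $W_m=\{v(\infty):v\in\CC[[\la^{-1}]]^N,\ Kv=O(\la^m)\}$. By \eqref{jordan}, $\cS$ consists of the matrices that preserve this filtration and act on each $W_m/W_{m-1}$ through $SO(Q_m)$ or $Sp(Q_m)$.

Two flags have a common adapted basis. So we can choose a basis in which $\fn$ is still the strictly lower triangular algebra, and in which the filtration is split by coordinate subspaces $V_m$. By Proposition \ref{prop:rigid}, after moving this basis by $\cU$, the product of the groups $SO(V_m)$ and $Sp(V_m)$ fixes $K$. These groups have no nonzero fixed vector in $V_m$ when $\dim V_m\ge2$. Therefore
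\[
K=K'\oplus\bigoplus_{\dim V_m\ge2}K^{(m)}\,,
\]
where $K'$ lives on the sum of the one-dimensional $V_m$. The filtration of a direct sum is the sum of the filtrations. So all degrees of $K^{(m)}$ equal $m$, the degrees of $K'$ are distinct, and no degree occurs in two blocks. Lemma \ref{lem:small} applies to $K'$. For odd $m$, symplectic invariance gives $K^{(m)}=f_m(\la)A_0$, with $A_0$ constant and skew.

If two blocks have mean degrees $m_1\ge m_2$, then $\infty$ contributes at least $n_1n_2(m_1-m_2)$ to \eqref{ell}. By \eqref{ineq}, $m_1-m_2\le1$. If equality holds, the finite points contribute nothing. We now distinguish two cases.

{\em The block $K'$ has size $2$.} Then $K'=f(J+\la S)$ has degrees $m\pm1$, with $m$ odd. Since $N\ge3$ there is another block, and it can only be $K^{(m)}=f_mA_0$. If the map $f/f_m$ has degree $k$, then $\ell(K',K^{(m)})=n_2(1+2k)\le2n_2$. So $k=0$, and this is case (c).

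{\em The block $K'$ has size at most $1$.} Then each block has a single degree, so there are at most two blocks. If there is only one, invariance gives $K\propto S$ or $K\propto A$. The second option is impossible, since $\chi^T\psi\ne0$ in \eqref{minus}. This is case (a).

If there are two blocks, one is $f_mA_0$ and the other, $K_1$, has degree $m\pm1$. As the finite points contribute nothing to \eqref{ell}, the matrix $(K_1/f_m)^{\pm1}$ is a polynomial of degree one. Hence
\[
K^{\pm1}\propto(\la S_0+A')\oplus A_0\,,
\]
with $S_0$ invertible. By orthogonal invariance, $A'=0$ unless $S_0$ has size $2$. Let $W$ be the summand of lower degree in $K$. The algebra $\fs$ is the sum of its block diagonal part and of $\mathrm{Hom}(\CC^N/W,W)$, and $\fz$ is the block diagonal part. So \eqref{rigid} gives $\mathrm{Hom}(\CC^N/W,W)\subset\fn$. This means that $W$ is spanned by the last vectors of the standard basis. If $A'=0$, this is case (b).

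Suppose finally that $A'\ne0$ for generic values of the field, and that $K=A+\la S$. Then $A$ is invertible. Normalise $K(x;\la)$ by fixing a nonzero entry of $S$. The scalar in \eqref{zc} is then $1$, by the computation \eqref{pencil} below. Since $\det G(0)=-1$, we get $\mathrm{Pf}\,A(z)=-\mathrm{Pf}\,A(x)$. Take $\psi$ in the two-dimensional summand of $K(x;\la)$. Then only $\chi_1$ and $\chi_2$ can be nonzero, and
\[
z=x+tE_{12}\,,\qquad t=-\frac{2\alpha\,\psi_1\chi_2}{\psi_1\chi_1+\psi_2\chi_2}\,.
\]
The function $t$ of $\psi$ is not constant, because $S_0$ and $K(x;\alpha)$ are invertible. So $\mathrm{Pf}\,A$ is identically equal to $-\mathrm{Pf}\,A(x)$ on a line through $x$, which is absurd. If $K^{-1}=A+\la S$, the same argument applies with $E_{N-1,N}$.

In cases (b) and (c), $\fz$ contains $\mathfrak{sp}(V_m)$ for some $V_m$ of dimension $b>0$. This algebra meets $\fn$ nontrivially, since $\frac12b(b+1)+\frac12b(b-1)>\dim\mathfrak{sl}_b$. Theorem \ref{th:K} is proved in type $-$.

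\subsection{Boundary matrices of type $+$}

We start with the local normal form. There is $h\in GL_N(\CC[[\la^{-1}]])$ such that $h(-\la)^{-1}Kh(\la)$ is a direct sum of blocks $1$, $-1$ and $B_m$ with $m\ge1$. Here $B_m$ is a fixed antidiagonal $2\times2$ matrix with degrees $\pm m$.

Indeed, let $\cL=\CC[[\la^{-1}]]^N$, and let $k$ be the involution $v(\la)\mapsto K(-\la)v(-\la)$. Let $m\ge0$ be minimal such that $k'=\la^{-m}k$ preserves $\cL$. If $m=0$, then $\cL$ has a basis of eigenvectors of $k$. If $m>0$, choose $v\in\cL$ with $(k'v)(\infty)\ne0$. As $k'^2=\pm\la^{-2m}$, the vectors $v$ and $k'v$ are independent at $\infty$, and they span a block $B_m$. Choose a linear form $l$ on $\cL$ with $l(v)=0$ and $l(k'v)=1$. Then $\ker l\cap\ker(l\circ k')$ is a $k'$-stable complement, and we continue by induction.

In this type $\fs$ is an associative algebra and $\cS$ is its group of units. So $\cS$ contains the product of the general linear groups that mix equal local blocks. Every element of $\cS$ lifts to a $\theta$-invariant unit, which can be absorbed in $h$. By Proposition \ref{prop:rigid} we may therefore assume that this product fixes $K$.

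In the basis given by $h(\infty)$, the matrix $K$ is then a direct sum of copies of blocks $K_i$, with one $K_i$ for each kind of local block. The diagonal blocks of $h$ show that $K_i$ has that local block as its normal form at $\infty$.

If $K_i$ has size $2$, then $JK_i$, read as a matrix of type $-$, defines the same $\theta$ on traceless matrices. Scalars do not contribute to $H^1(\cE)$, so Lemma \ref{lem:small} applies. It gives $K_i=f_i(1+\la\nu_i)$ with $\nu_i^2=0$, and the local block is $B_1$. If $K_i$ has size $1$, write $K_i=f_i$. There are thus at most three distinct blocks.

For two distinct blocks, put $f=f_i/f_j$, so that $f(\la)f(-\la)=1$, and let $k$ now be the degree of the map $f$. The $(i,j)$ block of $\cE$ is $\theta$-stable, with the following data:
\[
\begin{array}{c|ccc}
\text{sizes}&\ell&\tau_0&\tau_\infty\\ \hline
1,1&k&f(0)&-1\\
1,2&2k+1&2f(0)&0
\end{array}
\]
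In both cases \eqref{lef} and \eqref{rigid} give $2k\le1+f(0)$. Hence $f=1$, or $f=(\rho-\la)/(\rho+\la)$ with $\rho\in\CC$. Divide $K$ by one of the $f_i$, taking that of the block of size $2$ if there is one. The two blocks of size $1$ have opposite values at $\infty$, so
\begin{equation}\label{Knorm}
K=(1+\la\nu)\oplus\frac{\rho-\la}{\rho+\la}\,1\,.
\end{equation}
This is \eqref{Kplus} divided by $\rho+\la$.

For the remaining assertions we use the fact that $K(x;\la)$ and $K(z;\la)$ have the same discrete invariants. Extend the standard basis by $e_{i+N}=\la^{-1}e_i$, so that $\Lambda e_i=e_{i-1}$ for all $i\in\ZZ$. Let $I$ be the group of units of $F_0$. By the affine Bruhat decomposition \cite{IM}, $K\in I\pi I$ for a unique permutation $\pi$ of $\ZZ$ with $\pi(i+N)=\pi(i)+N$, acting by $e_i\mapsto e_{\pi(i)}$. By \eqref{norm}, $\pi^2=1$.

The permutation $\pi$ is the same for all generic values of the field. Since $G\in I\Lambda^2$, condition \eqref{zc} gives $\pi(i+2)=\pi(i)+2$. So either $\pi=1$, or $N$ is even and $\pi$ adds an odd number $s>0$ to one parity class and subtracts it from the other.

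{\em The case $\pi=1$.} Then $\nu=0$, and $\ve=K(\infty)$ is lower triangular. A lower triangular conjugation makes $\ve$ diagonal, and two of its entries agree. So $\fz\cap\fn\ne0$. Now let $N$ be odd, and extend the diagonal entries of $\ve$ by $\ve_{i+N}=-\ve_i$. Up to an overall sign they do not depend on the generic field. Hence \eqref{zc} and \eqref{level} give $\ve_{i+2}=c\,\ve_i$ with $c=\pm1$. From $\ve_{i+2N}=\ve_i$ we get $c=1$, and then $\ve_{i+1}=\ve_{i+N}=-\ve_i$.

{\em The case $\pi\ne1$.} Here $N\ge4$. We find a column $v$ supported on the last two coordinates and a row $l$ supported on the first two, such that $0\ne vl\in\fz$. Such a matrix lies in $\fn$.

If $\nu=0$, then $\pi$ preserves $\{1,\dots,N\}$, so $\pi=(12)(34)\cdots$. Then $\ve$ is block lower triangular with nonscalar $2\times2$ diagonal blocks. Take $v$ and $l$ to be eigenvectors of $\ve$ with eigenvalue $1$.

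If $\nu\ne0$, then $\nu=b_1\pi_1b_2$, where $b_1,b_2$ are invertible and lower triangular and $\pi_1$ is the coefficient of $\la$ in $\pi$. The nonzero entries of $\pi_1$ are in the positions $(\pi(i)+N,i)$ with $\pi(i)\le0<i$. The least such $i$ is at most $2$, and the greatest such $\pi(i)$ is at least $-1$. So we can take $v$ in the image of $\nu$ and $l$ in its row space.

This completes the proof of Theorem \ref{th:K}. \finprf

\section{The integrable boundary equations}\label{sec4}

We keep $\mu=0$, so that $\beta=-\alpha$. The general case is recovered by replacing $\alpha$ with $\alpha-\mu$.

\subsection{Type $-$ and the transitive equations}

Let $K$ or $K^{-1}$ be an invertible pencil $A+\la S$ with $S\ne0$. Define $G$ by \eqref{minus} with $\chi=K(\alpha)\psi$, and put $\widetilde K=G(-\la)^{-T}KG(\la)^{-1}$. The residue of $\widetilde K$ at $\alpha$ vanishes, because $G(\beta)^{-T}\chi=0$. The residue at $-\alpha$ vanishes because $\widetilde K(-\la)^T=-\widetilde K(\la)$. Also $\det\widetilde K=\det K$. Expanding at $\infty$, we find in the two cases
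\begin{equation}\label{pencil}
\widetilde K=K+R^TS-SR\,,\qquad\text{respectively}\qquad\widetilde K^{-1}=K^{-1}+RS-SR^T\,.
\end{equation}
The rank of $A$ is unchanged, since $G(0)$ is invertible. The residue of $\widetilde KG=G(-\la)^{-T}K$ at $\beta$ gives $\widetilde K(\beta)\psi\propto\chi$. So if $\widetilde K=K(z;\la)$, the same equation applied to $(z,y,\beta)$ returns $x$. This is the $\ZZ_2$-symmetry required in \cite{CKZ}, and it implies condition (i).

\begin{proposition}\label{prop:minus}
Cases (a), (b) and (c) of Theorem \ref{th:K} all occur, and (b) occurs for every admissible value of $\rk S$.
\end{proposition}
\prf For (a), take any constant invertible $S$ and apply the above to $\la S$. For (b), take constant matrices $S_0$, $A_0$, $C$, with $S_0$ and $A_0$ invertible. Let $x_\square$ be the upper right block of $x$, and put
\begin{align*}
K&=\bma\la S_0-YA_0^{-1}Y^T&Y\\-Y^T&A_0\ema,& Y&=C-S_0x_\square\,,\\
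\text{or}\qquad K^{-1}&=\bma A_0&Y\\-Y^T&\la S_0-Y^TA_0^{-1}Y\ema,& Y&=C+x_\square S_0\,.
\end{align*}
By \eqref{pencil} and $z=x+R_+$, the blocks $A_0$ and $Y$ of $\widetilde K$ agree with those of $K(z;\la)$. The last block is determined by the rank of $A$. For (c), take $K=A_0+x^TS-Sx+\la S$ with $S=E_{11}$ and $A_0$ invertible. In all cases $\widetilde K=K(z;\la)$, and Theorem \ref{th:zc} applies. \finprf

\begin{definition}
Consider $k$ consecutive triangles along a boundary, with generic parameters and generic initial boundary value $x$. A boundary equation is {\bf transitive} if, for some $k$, the final boundary value fills a dense subset of $X$ as the $k$ bulk values vary.
\end{definition}
Of the two boundary equations for H1 in \cite{CKZ}, $y(z-x)+\alpha-\mu=0$ is transitive and $x+z=0$ is not.

\begin{theorem}\label{th:trans}
Let $N\ge3$. The transitive integrable boundary equations are exactly the equations \eqref{quadric}, of type $-$, where $S$ is a constant invertible symmetric matrix such that $\mathfrak{so}(S)\cap\fn=0$. The equation determines $S$ up to a scalar.
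\end{theorem}
The condition on $S$ is open, and it holds for $S=1$. So the family has dimension $\frac12N(N+1)-1$ for fixed $\mu$.

\medskip
\prf Let $\Gamma$ be the transfer matrix along $k$ generic triangles with parameters $\alpha_i$, ending at $z$. Vary the bulk values, and put $\xi=\delta\Gamma\,\Gamma^{-1}$. As in Lemma \ref{lem:inj}, $\xi$ has simple poles at the $\pm\alpha_i$, the matrix $\theta\xi-\xi$ is regular there, and $\delta z=(\sum\operatorname{Res}\xi)_+$.

Let $a\in\fz\cap\fn$, and put $h(\la)=\tr(a\xi)$. Then $h(-\la)=\tr(a\,\theta\xi)$, so $h(\la)-h(-\la)$ is regular at the $\pm\alpha_i$. The residues of $h$ therefore cancel in pairs, and $\tr(a\,\delta z)=0$. Thus transitivity forces $\fz\cap\fn=0$. By Theorem \ref{th:K}, we are in case (a) with $\mathfrak{so}(S)\cap\fn=0$. By \eqref{pencil}, $S(z)\propto S(x)$. Transitivity then makes $S$ constant up to a scalar, and \eqref{minus} becomes \eqref{quadric}.

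Conversely, let $S$ be as stated. The final boundary value is $x-2\sum_i\alpha_iP(\psi^{(i)})_+$, where $P(\psi)=\psi\psi^TS/\psi^TS\psi$ and the $\psi^{(i)}$ are independent. This map is dominant for $k\ge d$, unless $\tr(aP(\psi))$ equals a constant $c$ for some nonzero $a\in\fn$. In that case $a-c\in\mathfrak{so}(S)$. Taking the trace gives $c=0$, which contradicts the assumption. Finally, $S$ is determined by the dual map $\kappa$. \finprf

\subsection{Type $+$ in odd rank}

Let $N$ be odd and put $\ve_0=\diag(1,-1,\dots,1)$. The automorphism $\xi(\la)\mapsto\ve_0\xi(-\la)\ve_0$ multiplies terms of weight $j$ by $(-1)^j$. The lower triangular involutions with diagonal $\ve_0$ are the matrices $\ve=\ve_0e^v$, where $v\in\fn$ has only odd weights. Define
\begin{equation}
\eta(x,\ve)=\log\big(\ve_0\,g_x(-\la)^{-1}\,\ve\,g_x(\la)\big)\ \in\ F_1/F_N\,.
\end{equation}
The automorphism above inverts the argument of the logarithm, so $\eta$ also has only odd weights.

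\begin{proposition}\label{prop:plus}
Let $\rho(x)$ and $\ve(x)$ be rational, with $\ve(x)$ as above. The matrix $K=\rho(x)+\la\ve(x)$ defines an integrable boundary equation of type $+$ if and only if, on its triangles,
\begin{equation}\label{rot}
\rho(z)=\rho(x)\,,\qquad\eta(z,\ve(z))=\Lambda^2\,\eta(x,\ve(x))\,\Lambda^{-2}\,.
\end{equation}
Such matrices exist for every odd $N$.
\end{proposition}
\prf With $\chi=K(\alpha)\psi$, the first component of the right-hand side of \eqref{plus} is $\alpha(\ve_{21}-2\psi_2)$. So $z$ is defined generically. Put $\widetilde K=G(-\la)KG(\la)^{-1}$. It has no poles at $\pm\alpha$, because $K(\alpha)\psi=\chi$ and $K(-\alpha)\chi\propto\psi$. Moreover $\widetilde K(0)=\rho$, and $\widetilde K/\la\in\ve_0+F_1$ by \eqref{level}. Hence $\widetilde K=\rho+\la\widetilde\ve$, and $\widetilde K(-\la)\widetilde K(\la)=\rho^2-\la^2$ gives $\widetilde\ve^{\,2}=1$. Since $\rho/\la\in F_N$, relation \eqref{level} gives $\eta(z,\widetilde\ve)=\Lambda^2\eta(x,\ve)\Lambda^{-2}$. As $z$ and $\eta$ determine $\ve$, condition \eqref{zc} is equivalent to \eqref{rot}.

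When it holds, its value at $\la=\alpha$ gives $\varphi(x)\propto\varphi(y)K(z;\alpha)L(z,y;\beta,\alpha)$. So $(y,z)$ determines $x$, and condition (i) holds.

For existence, take $\rho$ constant. For odd $j<N$, write the part of $\eta$ of weight $-j$ as $D_j\Lambda^{-j}$ with $D_j$ diagonal. Require the entries of $D_j$ to be the values of a polynomial of degree less than $j$ at the successive $N$-th roots of unity. The part of $v$ of weight $-j$ adds freely to $N-j$ of these entries. The other $j$ entries depend only on $x$ and on the parts of $v$ of higher weight. By interpolation and induction on $j$, the requirement determines a unique $\ve(x)$, polynomial in $x$. Conjugation by $\Lambda$ permutes the entries of $D_j$ cyclically, so it preserves the requirement. Therefore $\widetilde\ve=\ve(z)$. \finprf

\subsection{The complete list for the lattice Boussinesq equation}

We use the notation of \eqref{bsq}, so that $\psi=(1,-y_0,-y_2)^T$. Each pair of equations below, together with the edge equation between $y$ and $z$, determines $z$.

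\begin{theorem}\label{th:bsq}
Up to a common shift of the lattice parameters and the reversal of all arrows, the integrable boundary equations of the BSQ system are exactly the following. In all of them $\sigma(\alpha)=-\alpha$.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|ll}
&\text{type}&\multicolumn{2}{c}{\text{boundary equation}}\\ \hline
\mathrm{I}&-&\psi^TS\psi\,(z_0-x_0)=-2\alpha(S\psi)_3\,,&\psi^TS\psi\,(z_1-x_1)=-2\alpha(S\psi)_2\\
\mathrm{II}&-&x_0+z_0+2ky_0=2a\,,&x_1+z_1-2ky_2=2b\\
\mathrm{III}&-&\delta\,(z_0-x_0)=-2k\alpha\,,&\delta\,(z_1-x_1)=\alpha(x_0+z_0-2a)\\
\mathrm{IV}&+&z_0=m(x_0)\,,&(z_2-x_1+x_0z_0)\big(y_0-m^{-1}(x_0)\big)=\alpha+\rho
\end{array}
\]
Here $S$ is an invertible symmetric matrix taken up to a scalar, $k\ne0$, $\delta=y_1-ay_0-ky_2-b$, and $m$ is a M\"obius transformation with $m^3=\mathrm{id}$. The parameters $S,a,b,k,\rho$ are arbitrary constants or, more generally, rational functions of $x$ that take the same value at $x$ and at $z$.
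\end{theorem}
In particular, the parameters are constant along the boundary in every generic solution.

\medskip
\prf In type $-$, Theorem \ref{th:K} leaves $K=S$ and the two pencils with $\rk S=1$. Without loss of generality we write these pencils as
\[
K=\bma\la&b-x_1&a-x_0\\x_1-b&0&k\\x_0-a&-k&0\ema,\qquad
K^{-1}=\bma0&k&x_0-a\\-k&0&x_2-b\\a-x_0&b-x_2&\la\ema,
\]
where $a,b,k$ are rational functions of $x$. By \eqref{pencil}, condition \eqref{zc} holds exactly when the parameters agree at $x$ and $z$. For the first pencil,
\[
\chi^T\psi=\alpha\,,\qquad\chi_2=x_1-b-ky_2\,,\qquad\chi_3=x_0-a+ky_0\,.
\]
For the second, we compute $\chi$ with the adjugate of $K^{-1}$ and use the edge equation. This gives
\[
\chi^T\psi=\delta^2\,,\qquad\chi_2=(a-x_0)\delta+k\alpha\,,\qquad\chi_3=k\delta\,.
\]
Substitution in \eqref{minus} yields I, II and III.

In type $+$, Theorem \ref{th:K} gives $K=\rho+\la\ve$ with
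\[
\ve=\bma1&0&0\\-2p&-1&0\\2pq&2q&1\ema,\qquad\eta=2\big(pE_{21}+qE_{32}+x_0\la^{-1}E_{13}\big)\,,
\]
where $\rho,p,q$ are rational functions of $x$. Then $\chi=(\rho+\alpha)\psi+2\alpha(y_0-p)(0,1,-q)^T$, and \eqref{plus} reads
\[
z_0=q\,,\qquad(z_2-x_1+x_0z_0)(y_0-p)=\alpha+\rho\,.
\]
Condition \eqref{rot} becomes
\[
\rho(z)=\rho(x)\,,\qquad p(z)=x_0\,,\qquad q(z)=p(x)\,,\qquad z_0=q(x)\,.
\]
For fixed $x$ and varying $y$, the point $z$ fills a dense subset of the plane $z_0=q(x)$. So $\rho,p,q$ are constant on generic planes $z_0=\mathrm{const}$, and they are functions of $x_0$ alone. Write $q=m(x_0)$. The conditions then say that $p\circ m=\mathrm{id}$, $m\circ m=p$ and $\rho\circ m=\rho$. This is family IV, and Proposition \ref{prop:plus} gives the converse. \finprf

\section{Concluding remarks}\label{sec5}

The boundary matrices above extend the invariants of the open boundary reductions of \cite{CKZ} to rank $N$. Consider a solution on a strip whose two sides carry boundary matrices $K_1,K_2$ from Section \ref{sec4}, of the same type and with the same $\sigma$. Let $T$ be the transfer matrix from a vertex $x$ on the first side to a vertex $x'$ on the second, and put
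\[
\mathcal T(\la)=K_1(x;\la)^{-1}\,T^\pm(-\la)^{-1}\,K_2(x';\la)\,T(\la)\,.
\]
For these matrices \eqref{zc} holds with scalar factor $1$. So moving $x'$ along its side does not change $\mathcal T$, and moving $x$ conjugates it. The characteristic polynomial of $\mathcal T$ is therefore invariant. We have not studied the Liouville integrability of the resulting maps.

The classification is complete for $N=3$, and for transitive equations in every rank. For non-transitive equations with $N\ge4$, Theorem \ref{th:K} gives the form of $K$ as a function of $\la$, but we have not listed all the ways in which $K$ can depend on $x$. For even $N$ we have not decided which of the matrices \eqref{Kplus} occur. Degenerate equations, which exist already in rank $2$ \cite{SZ}, lie outside Definition \ref{def:be}. The modified and Schwarzian Boussinesq systems lead to bundles other than $\cH_N$, and their boundary equations remain to be classified.

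\end{document}
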